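\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCoro}[MainThm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{Uniformization}{Uniformization theorem}
\newtheorem*{VanEst}{Van Est's theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\dd}{\mathrm d}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\vol}{\mathrm{vol}}

\title[Rigidity of cohomological invariants]{An elementary proof of the
rigidity of cohomological invariants of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

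\begin{document}

\begin{abstract}
We give a short proof of Tholozan's theorem that the pull-back of an
invariant form on a reductive symmetric space keeps its cohomology class
when the representation is deformed. The proof applies to every closed
invariant form on every manifold acted on by a semisimple Lie group.

It consists in writing down one closed form on $M\times[0,1]$ whose
restrictions to the slices are the forms to be compared. The tools are the
Killing form, Cartan's formula and a partition of unity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In all that follows, $G$ is a real Lie group whose Lie algebra $\g$ is
semisimple, and $V$ is a manifold with a smooth left action of $G$.
Differential forms have complex coefficients. The main example is a
\emph{reductive symmetric space} $V=G/H$, where $G$ is connected and $H$ is
the fixed group of an involutive automorphism $\sigma$ of $G$, or an open
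subgroup of it.

Let $M$ be a connected manifold, not necessarily compact, with universal
cover $\tilde M$, and let $\rho:\pi_1(M)\to G$ be a representation. A smooth
section $s$ of the flat bundle $M\times_\rho V$ is the same thing as a smooth
map $\tilde s:\tilde M\to V$ such that
$\tilde s(\gamma x)=\rho(\gamma)\tilde s(x)$ for all $\gamma\in\pi_1(M)$.
When $\omega$ is a $G$-invariant form on $V$, the form $\tilde s^*\omega$
descends to a form $s^*\omega$ on $M$.

\subsection{Main results}

Set $I=[0,1]$. A \emph{smooth family} $(\rho_t,s_t)_{t\in I}$ consists of
representations $\rho_t:\pi_1(M)\to G$ and sections $s_t$ of
$M\times_{\rho_t}V$ such that the maps $t\mapsto\rho_t(\gamma)$, for
$\gamma\in\pi_1(M)$, and $(x,t)\mapsto\tilde s_t(x)$ are smooth. Our aim is a
simple proof of the main theorem of \cite{Tholozan}.

\begin{MainThm}[Tholozan]\label{t:symmetric}
Let $\omega$ be a $G$-invariant form on a reductive symmetric space $G/H$.
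Along any smooth family $(\rho_t,s_t)_{t\in I}$, the de Rham class
$[s_t^*\omega]\in\HH^\bullet(M,\C)$ is independent of $t$.
\end{MainThm}

The symmetry of $G/H$ serves only to ensure that $\omega$ is closed. What we
prove is the following.

\begin{MainThm}\label{t:general}
Let $\omega$ be a closed $G$-invariant form on any $G$-manifold $V$, and let
$(\rho_t,s_t)_{t\in I}$ be a smooth family. There is a closed form on
$M\times I$ whose restriction to $M\times\{t\}$ is $s_t^*\omega$ for every
$t$. In particular, $[s_t^*\omega]$ is independent of $t$.
\end{MainThm}

The two applications given in \cite{Tholozan} follow.

\subsubsection{Pull-back of group cohomology}
The first one concerns the continuous cohomology $\HH^\bullet_c(G,\C)$.

\begin{MainCoro}\label{c:cohomology}
Suppose that $G$ is connected with finite center. If $\Gamma$ is a finitely
presented group and $\alpha\in\HH^\bullet_c(G,\C)$, then
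$\rho^*\alpha\in\HH^\bullet(\Gamma,\C)$ is a locally constant function of
$\rho\in\Hom(\Gamma,G)$.
\end{MainCoro}

\subsubsection{Volume of locally homogeneous manifolds}
The second one concerns $G/H$-structures, that is, pairs $(\dev,\rho)$ where
$\dev:\tilde M\to G/H$ is a $\rho$-equivariant local diffeomorphism. Here $H$
does not have to be reductive.

\begin{MainCoro}\label{c:volume}
Let $H$ be a closed subgroup of $G$ such that $G/H$ has a $G$-invariant
volume form $\vol$. If $(\dev_t,\rho_t)_{t\in I}$ is a continuous family of
$G/H$-structures on a closed oriented manifold $M$, then
$\int_M\dev_t^*\vol$ is independent of $t$.
\end{MainCoro}

\subsection{Earlier results}

\subsubsection{Chern--Weil and Chern--Simons theory}
Tholozan's proof, which develops an argument of Labourie for anti-de Sitter
$3$-manifolds, determines the whole algebra of invariant forms on $G/H$. It
passes to the compact dual and uses theorems of Hopf, Cartan, Chevalley, Weil
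and Borel to show that this algebra is generated by Chern--Weil and
Chern--Simons forms. Each kind of generator is then shown to be rigid, in the
spirit of \cite{CheegerSimons}. We refer to \cite{Tholozan} for the many
special cases known before, such as the volume of representations in
hyperbolic isometry groups \cite{BCG}.

\subsubsection{Lie algebra cohomology}
The closest earlier work, and the shortest approach we know of, goes back to
Fuks \cite[Chapter 3, \S1]{Fuks}. One describes the deformation by a path of
flat connections on a fixed bundle, and the invariant class by a Lie algebra
cocycle of degree $k$. One proves that the derivative of the characteristic
class factors through $\HH^{k-1}(\g;\g^\vee)$, or through a relative version
of this group. One then applies a vanishing theorem of Whitehead type.
Reznikov \cite{Reznikov} proved the rigidity of the volume of representations
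in this way, and Pitsch and Porti \cite{PitschPorti} give a detailed account
and an extension to manifolds with boundary. Derbez, Liu, Sun and Wang
\cite[Section 7]{DLSW} prove volume rigidity for central extensions of
semisimple groups by a relative vanishing lemma.

Our proof descends from this approach. The formula for $\mu$ in
Lemma~\ref{l:primitive} is the Casimir homotopy from the classical proof of
the vanishing theorem \cite{ChevalleyEilenberg}, applied to the single
cocycle $u\mapsto\iota_u\omega$. The simplification is that, once this
formula is written on $V$ itself, the rest of the approach can be dropped. We
use no connection, no trivialization of the family of bundles, no Lie algebra
cochains and no variation formula for characteristic classes.

\subsubsection{Moment maps}
When $\omega$ is symplectic, $\mu$ is the classical moment map of a
semisimple action \cite{GuilleminSternberg}. Its analogues in higher degree,
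and identity \eqref{e:bracket} below, are familiar in multisymplectic
geometry \cite{MadsenSwann,CFRZ} and in the gauging of Wess--Zumino terms
\cite{FigueroaStanciu}. Correcting $\omega$ by means of $\mu$ is a variant of
Sternberg's minimal coupling \cite{GuilleminSternberg}. Extending $\omega$ to
an equivariantly closed form would require further conditions. None of them
appears here, because $\dd t\wedge\dd t=0$. Finally, the averaging in
Section~\ref{ss:proof} is the usual way of trivializing a cocycle with a
partition of unity.

\subsection{Assumptions on $G$}

The group $G$ may be disconnected or have infinite center. Semisimplicity is
used once, to choose primitives of the forms $\iota_u\omega$, $u\in\g$,
\emph{equivariantly}. The mere existence of primitives is not enough, and
neither is the condition $\g=[\g,\g]$. To see this, adapt an example of
\cite{Tholozan}: let $\SL(2,\R)\ltimes\R^2$ act on $\R^2$ with its area form
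$\omega$, and take $M=\R^2/\Z^2$. The map $\tilde s_t(x)=(1+t)x$ is
equivariant for a representation by translations, and
$\int_Ms_t^*\omega=(1+t)^2$.

\subsection{Structure of the paper}

Section~\ref{s:forms} contains three short computations with invariant forms.
Theorems~\ref{t:symmetric} and~\ref{t:general} are deduced from them in
Section~\ref{ss:proof}. Up to that point only basic calculus on manifolds is
used. The rest of Section~\ref{s:rigidity} derives the corollaries, with the
help of two quoted theorems.

\section{Invariant forms}\label{s:forms}

\subsection{Invariant forms on symmetric spaces}

For completeness, we recall the classical proof of the following fact.

\begin{lem}[\'E. Cartan]\label{l:closed}
On a reductive symmetric space $G/H$, invariant forms are closed.
\end{lem}

\begin{proof}
The map $j:gH\mapsto\sigma(g)H$ fixes the base point and acts by $-1$ on its
tangent space $\g/\h$. If $\omega$ is an invariant $k$-form, then so is
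$j^*\omega$. It equals $(-1)^k\omega$ at the base point, hence everywhere.
Applying this to both $\omega$ and $\dd\omega$ gives
$(-1)^{k+1}\dd\omega=j^*\dd\omega=\dd j^*\omega=(-1)^k\dd\omega$.
\end{proof}

\subsection{Equivariant primitives}

From now on, $\omega$ is a closed $G$-invariant $k$-form on $V$. For
$u\in\g$, let $X_u$ be the vector field generating the action of
$\exp(\epsilon u)$ on $V$, and let $\iota_u$ be the interior product with
$X_u$. Forms of negative degree are zero. For every form $\beta$ on $V$ and
every $g\in G$,
\begin{equation}\label{e:natural}
g^*(\iota_u\beta)=\iota_{\Ad_g^{-1}u}\,(g^*\beta)~.
\end{equation}

\begin{lem}\label{l:primitive}
There is a linear map $\mu:\g\to\Omega^{k-2}(V)$ such that, for all $u\in\g$
and $g\in G$,
\[
\dd\mu(u)=\iota_u\omega
\qquad\text{and}\qquad
g^*\mu(u)=\mu(\Ad_g^{-1}u)~.
\]
\end{lem}

\begin{proof}
Let $(e_i)$ and $(e^i)$ be bases of $\g$ which are dual for the Killing form
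$\kappa$, and set
\[
\mu(u)=\sum_i\iota_{e_i}\,\iota_{[u,e^i]}\,\omega~.
\]
This sum does not depend on the pair of dual bases. Since $\Ad_g$ preserves
the bracket and $\kappa$, the second identity follows from
\eqref{e:natural}.

By Cartan's formula $L_{X_u}=\dd\iota_u+\iota_u\dd$, the form $\iota_w\omega$
is closed for every $w\in\g$. Using Cartan's formula again, and then the
derivative of \eqref{e:natural} along $g=\exp(\epsilon u)$, we get
\begin{equation}\label{e:bracket}
\dd(\iota_u\iota_w\omega)=L_{X_u}(\iota_w\omega)=\iota_{[w,u]}\omega~.
\end{equation}
Hence $\dd\mu(u)=\iota_{u'}\omega$ with $u'=\sum_i[[u,e^i],e_i]$. Finally
$u'=u$, because $\kappa$ is non-degenerate and, for all $w\in\g$,
\[
\kappa(u',w)=\sum_i\kappa\big(e^i,[u,[w,e_i]]\big)
=\Tr(\ad_u\ad_w)=\kappa(u,w)~.\qedhere
\]
\end{proof}

\subsection{Paths in $G$}

Smooth paths $g=(g_t)_{t\in I}$ in $G$ form a group under pointwise
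multiplication. This group acts on $V\times I$ by $g(v,t)=(g_tv,t)$. We
regard forms on $V$, possibly depending on $t$, as forms on $V\times I$. To a
path $g$ we associate its velocity $a_g(t)=g_t^{-1}\dot g_t\in\g$ and the
$(k-1)$-form
\[
c(g)=\dd t\wedge\mu(a_g)
\]
on $V\times I$.

\begin{lem}\label{l:cocycle}
For all smooth paths $g$ and $h$ in $G$,
\[
g^*\omega=\omega-\dd c(g)
\qquad\text{and}\qquad
h^*c(g)=c(gh)-c(h)~.
\]
\end{lem}

\begin{proof}
The differential of $(v,t)\mapsto g_tv$ sends a tangent vector $(Y,\tau)$ to
$(g_t)_*(Y+\tau X_{a_g(t)})$. As each $g_t$ preserves $\omega$, this gives
\[
g^*\omega=\omega+\dd t\wedge\iota_{a_g}\omega~.
\]
Because of the factor $\dd t$ in $c(g)$, we may treat $t$ as a constant when
we differentiate $\mu(a_g)$ or pull it back. Lemma~\ref{l:primitive} thus
gives
\[
\dd c(g)=-\dd t\wedge\iota_{a_g}\omega
\qquad\text{and}\qquad
h^*c(g)=\dd t\wedge\mu(\Ad_h^{-1}a_g)~.
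\]
It remains to note that $\Ad_h^{-1}a_g=a_{gh}-a_h$, by the Leibniz rule.
\end{proof}

\section{Local rigidity}\label{s:rigidity}

\subsection{Proof of Theorems \ref{t:symmetric} and \ref{t:general}}
\label{ss:proof}

By Lemma~\ref{l:closed}, it suffices to prove Theorem~\ref{t:general}, and we
may assume that $\omega$ has pure degree.

Let $\pi_1(M)$ act on the first factor of $\tilde M\times I$, and write
$\rho(\gamma)$ for the path $t\mapsto\rho_t(\gamma)$. The map
\[
F:\tilde M\times I\to V\times I~,\qquad F(x,t)=(\tilde s_t(x),t)
\]
satisfies $F\circ\gamma=\rho(\gamma)\circ F$. Set
$c_\gamma=F^*c(\rho(\gamma))$. Pulling back Lemma~\ref{l:cocycle} by $F$, we
obtain, for all $\gamma,\delta\in\pi_1(M)$,
\begin{equation}\label{e:cocycle}
\delta^*F^*\omega=F^*\omega-\dd c_\delta
\qquad\text{and}\qquad
\delta^*c_\gamma=c_{\gamma\delta}-c_\delta~.
\end{equation}

Choose a smooth function $\chi$ on $\tilde M$ whose translates $\gamma^*\chi$
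form a locally finite partition of unity. (Take a locally finite partition of
unity on $M$ subordinate to evenly covered open sets, lift each function to
one sheet, and add up the lifts.) Define
\[
b=\sum_{\gamma\in\pi_1(M)}(\gamma^*\chi)\,c_\gamma
\qquad\text{and}\qquad
\Omega=F^*\omega-\dd b~.
\]
The second identity of \eqref{e:cocycle} gives
\[
\delta^*b=\sum_\gamma\big((\gamma\delta)^*\chi\big)\,
(c_{\gamma\delta}-c_\delta)=b-c_\delta~,
\]
and the first one then gives $\delta^*\Omega=\Omega$. So $\Omega$ descends to
a closed form on $M\times I$.

Since $b$ is a multiple of $\dd t$, it restricts to zero on each slice
$\tilde M\times\{t\}$, and so does $\dd b$. The restriction of $\Omega$ to
$M\times\{t\}$ is therefore $s_t^*\omega$. The inclusions $x\mapsto(x,t)$ of
$M$ into $M\times I$ are all homotopic, so $[s_t^*\omega]$ is independent of
$t$. \qed

\subsection{Continuous group cohomology}

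To pass from smooth paths to local constancy, we use the following result
\cite[Theorem 0.1]{BierstoneMilman}.

\begin{Uniformization}
A closed analytic subset of a real analytic manifold is the image of a real
analytic manifold under a proper analytic map.
\end{Uniformization}

If $\Gamma$ has a finite presentation with generating set $S$, this applies
to $\Hom(\Gamma,G)\subset G^S$. It gives a manifold $N$ and a smooth proper
map $p:N\to G^S$ with image $\Hom(\Gamma,G)$.

We also need the de Rham description of continuous cohomology, in the
following form (see \cite{Dupont}).

\begin{VanEst}
Let $G$ be connected with finite center, and let $K$ be a maximal compact
subgroup. For every $\alpha\in\HH^k_c(G,\C)$, there is a closed invariant
$k$-form $\omega$ on $G/K$ with the following property. For every connected
manifold $M$, every $\rho:\pi_1(M)\to G$ and every smooth section $s$ of
$M\times_\rho(G/K)$, the natural map $\HH^k(\pi_1(M),\C)\to\HH^k(M,\C)$ sends
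$\rho^*\alpha$ to $[s^*\omega]$.
\end{VanEst}

\begin{proof}[Proof of Corollary \ref{c:cohomology}]
Let $(\rho_t)$ be a smooth path in $\Hom(\Gamma,G)$ and let
$z\in\HH_k(\Gamma,\C)$. The class $z$ comes from a finite connected
simplicial complex mapping to $B\Gamma$. Replacing this complex by an open
regular neighborhood in a Euclidean space, we see that $z$ comes from a
connected manifold $M$ through a map $f:M\to B\Gamma$.

Since $G/K$ is contractible, the bundle over $M\times I$ defined by the
representations $\rho_t\circ f_*$ has a smooth section. By
Theorem~\ref{t:general} and Van Est's theorem, $f^*\rho_t^*\alpha$ is
independent of $t$, and hence so is $\langle\rho_t^*\alpha,z\rangle$. As $z$
is arbitrary, $\rho_t^*\alpha$ is constant.

The function $\rho\mapsto\rho^*\alpha$ therefore pulls back to a locally
constant function on $N$. The surjection $p:N\to\Hom(\Gamma,G)$ is proper,
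hence a quotient map, and the corollary follows.
\end{proof}

\subsection{Volume of locally homogeneous spaces}

\begin{proof}[Proof of Corollary \ref{c:volume}]
The form $\vol$ is closed, being of top degree. For a smooth family, the
corollary is thus Theorem~\ref{t:general} with $\tilde s_t=\dev_t$.

Suppose now that $\rho_t(\gamma)$ and $\dev_t(x)$ are only continuous in $t$
and $(x,t)$. Let $s_t$ be the section defined by $\dev_t$, and set
$v(t)=\int_Ms_t^*\vol$. To prove that $v$ is locally constant, it suffices to
show that every sequence $t_n\to t$ has a subsequence along which
$v(t_n)=v(t)$.

Take $p:N\to\Hom(\pi_1(M),G)$ as above and lift $\rho_{t_n}$ to $y_n\in N$.
By properness we may assume that $y_n\to y$, with $p(y)=\rho_t$. Let $B$ be a
coordinate ball centered at $y$. The flat bundles of the representations
$p(y')$, $y'\in B$, form a smooth bundle over $M\times B$. Since $B$ is
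contractible, we can identify it with $E\times B$, where
$E=M\times_{\rho_t}(G/H)$, by an isomorphism which is the identity over
$M\times\{y\}$.

The sections $s_{t_n}$ then become smooth sections $s'_n$ of $E$ which
converge uniformly to $s_t$. As $M$ is compact, $s'_n$ is smoothly homotopic
to $s_t$ through sections for $n$ large. We apply Theorem~\ref{t:general}
twice: first along the segment from $y_n$ to $y$, keeping $s'_n$ fixed, and
then along this homotopy. This gives $v(t_n)=v(t)$.
\end{proof}

\end{document}
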